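# Charge separation at mixed-halide *MX* junctions: Exact strong-coupling criteria for polaron selectivity, exciton dissociation and charge storage

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that electron and hole polarons separate onto different segments of a mixed-halide *MX* chain in the strong-coupling regime of the 3/4-filled two-band Peierls-Hubbard model. The Hubbard terms are treated exactly, the lattice is relaxed to its global minimum, and all estimates are uniform in the segment lengths. Apart from boundary cases, the polarons separate if and only if their two energy offsets are positive and smaller than twice the kink energies. A stricter condition makes the triplet exciton dissociate, and one more inequality makes the separated pair metastable. All of this can occur with both band edges in the same material and with no hybridization across the junction.

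---

Halogen-bridged platinum chains (*MX* chains) are quasi one-dimensional insulators in which Pt$^{II}$ and Pt$^{IV}$ alternate to form a charge-density wave (CDW). Carriers added to them self-trap as polarons or kinks. Crystals grown with two halides consist of pure segments joined end to end. Worl *et al.* [1] found by resonance Raman scattering that illuminating such a crystal leaves hole polarons ($P^+$) in PtCl and electron polarons ($P^-$) in PtBr. Their Hartree-Fock calculation reproduced this selectivity, although both frontier levels of the undoped ring were PtBr-like. They attributed it to strong hybridization of the two sets of bands, acting together with lattice relaxation. In their calculation the exciton always dissociated.

In this Letter we determine, with proof, when separation occurs in the same model. We allow arbitrary segment lengths and periodic superlattices, and make no mean-field approximation. Outside the separation region we identify what forms instead. The regime treated is that of small metal-metal transfer through the halogen. It does not contain the fitted PtCl/PtBr parameters of Ref. [1].

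Defects in pure *MX* chains were studied at small transfer by Baeriswyl and Bishop [2], and numerically in the two-band model by Hartree-Fock [3] and density-matrix renormalization [4] methods. Rigorous continuation from zero hopping is known for polaronic states of the adiabatic Holstein model [5], and the stability of CDW order has been proved for homogeneous electron-phonon systems [6]. The distinction between vertical and relaxed levels is standard in defect physics [7]. We know of no earlier rigorous result on the location of carriers at a junction of two CDW chains. Our spectral tool, Lemma 1, adapts the Kirkwood-Thomas method in the form given by Yarotsky [8], and we include its proof.

Turning to the model, we take a ring of $L$ cells, with $L$ even. Cell $j$ consists of a halogen and its bonds to metals $j$ and $j+1$, whose stretches are $\Delta_j=(\Delta_j',\Delta_j'')$. The ring repeats $r\ge1$ times a segment of $m_A\ge3$ cells of species $A$ followed by $m_B\ge3$ cells of species $B$. Let $d_{j\sigma}$ and $f_{j\sigma}$ be the metal and halogen operators. Let $v_j\in\{-1,0,1\}$ be the metal occupation minus one, and $h_j=h_{j\uparrow}+h_{j\downarrow}$ the number of halogen holes. The Hamiltonian is $H(\Delta)=\sum_j(D_j+T_j)$, with

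$$
\begin{aligned}
D_j={}&\tfrac{\mu}{2}(v_j+v_{j+1})+\tfrac U4(v_j^2+v_{j+1}^2)+\Lambda_j+Q(\Delta_j)+\text{const}\\
&-\beta\big[\Delta_j'(v_j+\tfrac12h_j)+\Delta_j''(v_{j+1}+\tfrac12h_j)\big],\\
T_j={}&\sum_\sigma\big[(\alpha_j'\Delta_j'-t_j')\,d^\dagger_{j\sigma}f_{j\sigma}+(\alpha_j''\Delta_j''-t_j'')\,d^\dagger_{j+1,\sigma}f_{j\sigma}+\text{h.c.}\big].
\end{aligned}\tag{1}
$$

Here $\mu=\epsilon_M+U/2$, and the halogen and elastic energies are

$$\Lambda_j=\Gamma_Xh_j+U'h_{j\uparrow}h_{j\downarrow},\qquad Q(\Delta)=\tfrac K2(\Delta'^2+\Delta''^2)+\tfrac{K_{MM}}2(\Delta'+\Delta'')^2 .$$

Each parameter takes the value for the species $X\in\{A,B\}$ of the cell, with $\beta,K>0$ and $U'\ge0$. The constants $t,\alpha$ of a bond depend on its species and on whether it touches a junction metal. They may vanish.

This is the model of Ref. [1], including its choice that the halogen coupling is $-\beta/2$, with two conventions. A junction metal takes the mean $\epsilon_M$ and $U$ of its two cells. The classical stretches are independent variables, so the ring length is free. Stoichiometry corresponds to $N_0=3L$ electrons. With energies in eV and lengths in Å, we put

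$$\Gamma=\min(\Gamma_A,\Gamma_B),\qquad \tau=\max_{\rm bonds}(t^2,\alpha^2)/\Gamma .$$

The small parameter is $\tau$, the scale of the metal-metal transfer. The hopping $t$ itself need not be small.

For each species define

$$a=\frac{\beta^2}{4K},\quad b=\frac{\beta^2}{4(K+2K_{MM})},\quad \kappa=4(a-b),\quad R=2(a+b),\quad p=R+\kappa-\frac U2 .\tag{2}$$

At zero hopping, $\kappa$ is the formation energy of a kink, $p$ that of a polaron, and $R$ is the polaron relaxation energy. The junction is described by

$$\delta=\mu_A-\mu_B,\qquad x=\delta+p_A-p_B,\qquad y=\delta-p_A+p_B .\tag{3}$$

Thus $x$ is the preference of $P^-$ for $B$, and $y$ is the preference of $P^+$ for $A$. We label the species so that $\delta\ge0$, and assume

$$K_{MM}>0\ \text{ and }\ 0\le U<2R\ \text{ in both species},\qquad \delta<\kappa_A+\kappa_B .\tag{4}$$

The first two conditions give $0<\kappa<p$. The last is needed for a stable undoped CDW: at zero hopping, moving an electron pair from $A$ to $B$ costs $2(\kappa_A+\kappa_B-\delta)$. It also lets us fix the zero of energy so that $|\mu_X|<\kappa_X$ for both species.

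A *configuration* $n$ specifies all occupation numbers. Let $\Delta(n)$ be the lattice that minimizes its diagonal energy. A *pattern* is a configuration with full halogens, spins being ignored. In terms of the $v_j$, a $P^-$ is $(+,0,+)$ and a $P^+$ is $(-,0,-)$. An electron kink is $(+,+)$, a hole kink is $(-,-)$, and a neutral kink is $(+,0,-)$ or its mirror image. A defect lies in $X$ if all its cells belong to $X$.

We say that a state *has the pattern* $n$ if, for every cell $j$ and every arc $I$ of consecutive sites,

$$|\Delta_j-\Delta_j(n)|\le C\sqrt\tau,\qquad \big\langle\,|N_I-N_I(n)|\,\big\rangle\le C\tau ,\tag{5}$$

where $N_I$ counts the electrons on $I$. A *sector* $\mathcal S$ fixes the electron number, and possibly $S_z$. Write $E(\Delta)$ for the lowest eigenvalue of $H(\Delta)$ in $\mathcal S$. A *minimizer* is a lattice that globally minimizes $E$, together with any electronic ground state on it. Minimizers exist because $Q$ is quadratic and the couplings are linear.

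**Theorem.** *Assume (4). There are constants $\Gamma_0,\tau_0,C>0$, depending only on $\mu,U,\beta,K,K_{MM}$ of the two species, such that the following hold for $\Gamma\ge\Gamma_0$, $\tau\le\tau_0$ and all $m_A,m_B,r$.*

*(a) Undoped chain. Every minimizer with $N_0$ electrons has a perfect CDW pattern. On this frozen lattice, adding (upper sign) or removing (lower sign) an electron in the isolated interior of an $X$ segment costs $p_X+R_X\pm\mu_X+O(\sqrt\tau)$.*

*(b) Doping. In each row below, suppose that one of the three numbers is strictly the smallest. Then every minimizer has a pattern with exactly the defects listed beside that number.*

| Electrons | | | |
|---|---|---|---|
| $N_0+1$ | $0$: $P^-$ in $B$ | $x$: $P^-$ in $A$ | $2\kappa_B-y$: $P^+$ in $A$, two electron kinks in $B$ |
| $N_0-1$ | $0$: $P^+$ in $A$ | $y$: $P^+$ in $B$ | $2\kappa_A-x$: $P^-$ in $B$, two hole kinks in $A$ |

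*Apart from ties, the two carriers therefore become single polarons in opposite species if and only if*

$$0<x<2\kappa_A,\qquad 0<y<2\kappa_B .\tag{6}$$

*(c) Photoexcitation. Assume (6), and take $N_0$ electrons with $S_z=1$. If*

$$x>\kappa_A,\qquad y>\kappa_B,\tag{7}$$

*the pattern of every minimizer is either a $P^+$ in $A$ with a $P^-$ in $B$, or two neutral kinks on junction metals. In both cases one electron has passed from $A$ to $B$, counting junction metals half on each side. If $r=1$ and either inequality in (7) is strictly reversed, every minimizer is instead a self-trapped exciton $(-,0,0,+)$ at a junction.*

*(d) Storage. Assume (6), (7) and*

$$R_A+R_B>p_A+p_B-\delta .\tag{8}$$

*Consider any CDW pattern with one $P^+$ in $A$ and one $P^-$ in $B$. The lowest energy surface for $N_0$ electrons, with spin unrestricted, has a local minimum at which every electronic ground state has this pattern. The minimum is enclosed by a barrier whose height has a positive lower bound independent of $m_A,m_B,r$ and $\tau$.*

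By (a), the vertical offsets corresponding to $x$ and $y$ are $x+(R_A-R_B)$ and $y-(R_A-R_B)$. Suppose that (6) holds and

$$y<R_A-R_B .\tag{9}$$

Then for small $\tau$ both band edges lie in $B$, and yet the hole goes to $A$. This is the inversion seen in Ref. [1]. Table 1 gives parameters that satisfy (4) and (6)–(9) together.

We now prove the theorem, beginning with the problem at zero hopping. Below, $c$ and $C$ denote positive constants with the dependence stated in the theorem. We choose first a small length $\eta$, then $\Gamma_0$, then $\tau_0$.

Complete the square in $\Delta'\pm\Delta''$. The diagonal energy of a configuration becomes

$$D(n,\Delta)=W(n)+\sum_jQ\big(\Delta_j-\Delta_j(n)\big),\qquad W=\sum_jw_j ,\tag{10}$$

where

$$\Delta_j'(n)+\Delta_j''(n)=\frac{\beta(v_j+v_{j+1}+h_j)}{K+2K_{MM}},\qquad \Delta_j'(n)-\Delta_j''(n)=\frac{\beta(v_j-v_{j+1})}K .$$

The lattice contributes $-a(v_j-v_{j+1})^2-b(v_j+v_{j+1}+h_j)^2$ to $w_j$. Choosing the constant in (1) to be $4a-U/2$, we obtain for $h_j=0$

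$$
w_j=\begin{cases}
0 & \text{perfect cell }(\pm,\mp),\\
\kappa\pm\mu & \text{kink }(\pm,\pm),\\
(p\pm\mu)/2 & \text{half cell }(\pm,0)\text{ or }(0,\pm),\\
z\equiv p-\kappa/2 & (0,0).
\end{cases}\tag{11}
$$

These cells carry $0,\pm1,\pm\frac12$ and $0$ excess electrons, respectively. If $h_j>0$, then $w_j\ge\Lambda_j-C$. In particular every imperfect cell has $w_j\ge c$.

In each sector below, the minimum $W^*$ of $W$ is at most $C$, so the minimizing configurations have full halogens. The values of $W$ below $W^*+1$ belong to a finite set that does not depend on the lengths. Hence either $W=W^*$ or $W\ge W^*+c$.

*With $N_0$ electrons,* $W^*=0$, attained only by the two CDW configurations $n^s$, for which $v_j=s(-1)^j$ with $s=\pm1$.

*With $N_0+1$ electrons,* put

$$E_\mp=\min_X(p_X\pm\mu_X),\qquad k_\mp=\min_X(\kappa_X\pm\mu_X).$$

By (4), $k_-+k_+>0$ and $E_\mp>k_\mp$. Shift the zero of energy temporarily so that $k_-=0$. Then the cheapest electron kinks cost nothing, and all other imperfect cells have positive energy.

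Since $L$ is even, some metal has $v=0$, and there are at least two half cells. Thus $W\ge\min(E_-,E_+)$. If $E_-<E_+$, equality and the total charge force a single $P^-$. If $E_+<E_-$, they force a $P^+$ and two electron kinks. Each defect lies in its cheapest species. Both patterns can be made from either CDW by changing at most two metals interior to segments.

Undoing the shift gives $W^*=\min(E_-,E_++2k_-)$. Relative to $p_B+\mu_B$, the six choices of species give

$$0,\quad x,\quad 2\kappa_B-y,\quad 2\kappa_B,\quad x+2\kappa_A,\quad 2\delta+2\kappa_A .$$

The last three are never minimal, which gives the first row in (b). The substitution $v\to-v$, $\mu\to-\mu$, $A\leftrightarrow B$ gives the second.

*With $S_z=1$,* at least two metals have $v=0$. Under (6), shift the zero of energy so that

$$E_-=E_+=\omega\equiv\tfrac12(p_A+p_B-\delta).$$

The inequalities $E_\mp<E_\pm+2k_\mp$, which are equivalent to the upper bounds in (6), show that all kinks now have positive energy. Each maximal string of zeros has two half cells, which together cost at least $\omega$. Each $(0,0)$ cell adds $z_A$ or $z_B$, where

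$$z_A=\omega+\tfrac12(x-\kappa_A),\qquad z_B=\omega+\tfrac12(y-\kappa_B).$$

The all-zero configuration is not minimal, because $z_X>p_X/2>\omega/2$ and $L\ge6$. Therefore

$$W\ge\min\big(2\omega,\ \omega+z_A,\ \omega+z_B\big).$$

Equality requires that there be no kinks, that every $(+,0)$ half cell lie in $B$, and that every $(-,0)$ half cell lie in $A$. Neutrality makes the two kinds equally numerous.

Under (7) the minimum is $2\omega$, and it is attained by two isolated zeros. These are the two patterns in (c), and the polaron pair can be made from either CDW. If an inequality in (7) is strictly reversed, the minimum is attained by one string of two zeros with its ends in different species. This is the junction exciton. It is made from one of the two CDWs by changing a junction metal and its neighbor.

It remains to restore the hopping. Its total energy grows with $L$, whereas the differences just found do not, so we need estimates that are uniform in size.

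**Lemma 1.** *Take an open arc with bounded stretches, and keep the hopping between its sites. Suppose that, for some zero of energy, its diagonal energy has a lowest configuration $n^0$ with full halogens. Suppose also that changing any site costs at least $g>0$, and that each halogen hole costs at least $\Gamma/2$. Let $e(n)$ be the diagonal energy measured from $n^0$.*

*For small $\tau$, the ground state is unique and has the $N_\uparrow,N_\downarrow$ of $n^0$. The excitation energies with given $N_\uparrow,N_\downarrow$ lie in the union of the intervals $|E-e(n)|\le\theta e(n)$, over $n$ with these numbers. Each connected component of that union contains an excitation energy. Here $\theta=C\sqrt\tau$, and the constants depend only on $g$ and the bound on the stretches.*

*Proof.* After a Jordan-Wigner transformation, the hopping on a bond $\lambda$ acts only on its two sites. Conjugate the Hamiltonian by $\Gamma^{-\sum h_j/2}$. Terms that create a halogen hole then have size $O(\sqrt\tau)$. Terms that remove one have size $O(\sqrt\tau\,\Gamma)$, and act only when a hole is present. In the $\ell^1$ norm of the configuration basis, the new bond terms therefore satisfy

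$$\|V_\lambda|n\rangle\|_1\le\theta_0\,g\,\rho_\lambda(n),\qquad \rho_\lambda(n)=1+e_\lambda(n)/g,\qquad\theta_0=C\sqrt\tau,$$

where $e_\lambda$ is the part of $e$ on the sites of $\lambda$.

The support of $n$ is the set of sites where it differs from $n^0$. If $\lambda$ meets this support, then $\rho_\lambda\le2e_\lambda/g$. Hence

$$\sum_{\lambda\text{ meets }n}\rho_\lambda(n)\le4e(n)/g .\tag{12}$$

Let $O_n$ be the product of $|n_l\rangle\langle n^0_l|$ over the support of $n$. These operators commute, their product vanishes when the supports overlap, and $[D,O_n]=e(n)O_n$. Put $G=\sum\gamma_nO_n$, summed over $n\ne n^0$ with the same $N_\uparrow,N_\downarrow$ as $n^0$. Restrict the real coefficients to the compact convex set

$$\sum_{n:\ l\in\operatorname{supp}n}e(n)|\gamma_n|\le g\quad\text{for every site }l .\tag{13}$$

Then

$$\exp(-G)H\exp G=D+\sum_ne(n)\gamma_nO_n+\sum_\lambda\tilde V_\lambda,\qquad \tilde V_\lambda=\exp(-G_\lambda)V_\lambda\exp G_\lambda ,$$

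where $G_\lambda$ keeps the terms whose support meets $\lambda$. By (13), these terms obey $\sum\rho_\lambda(n)|\gamma_n|\le4$. Also, $\rho_\lambda$ is submultiplicative on disjoint supports. Expanding the exponentials gives

$$\|\tilde V_\lambda|n\rangle\|_1\le\theta_1g\rho_\lambda(n),\qquad\theta_1=\theta_0\exp8 .$$

The vector $|n^0\rangle$ is an eigenvector of the transformed operator if

$$e(n)\gamma_n=-\sum_\lambda\langle n|\tilde V_\lambda|n^0\rangle\qquad(n\neq n^0).$$

Sum the modulus of the right side over all $n$ whose support contains a given site $l$. The bonds at $l$ contribute at most $2\theta_1g$. For any other bond, a contributing term must take, from one of the two exponentials, a factor $O_{n'}$ whose support contains $l$. By (12) and (13), such terms total at most

$$2\theta_1g\sum_{n':\ l\in\operatorname{supp}n'}|\gamma_{n'}|\sum_{\lambda\text{ meets }n'}\rho_\lambda(n')\le8\theta_1g .$$

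For $10\theta_1\le1$ the equation thus defines a continuous map of the set (13) into itself. Brouwer's theorem gives a solution.

Subtract the resulting eigenvalue from the transformed operator, and call the result $\tilde H$. Then

$$\tilde H|n\rangle=[\tilde H,O_n]|n^0\rangle=e(n)|n\rangle+\sum_{\lambda\text{ meets }n}[\tilde V_\lambda,O_n]|n^0\rangle .$$

By (12), the last sum has norm at most $8\theta_1e(n)$. Gershgorin's theorem, applied to the columns of $\tilde H$ at fixed $N_\uparrow,N_\downarrow$, gives the claims with $\theta=8\theta_1<1$. ∎

Next we compare the hopping energies of different CDW domains. The Schwarz inequality gives $|\langle d^\dagger_\sigma f_\sigma\rangle|\le\langle h_\sigma\rangle^{1/2}$. A bond of amplitude $\tilde t$ therefore has energy at least $-\Gamma\langle h\rangle/4-8\tilde t^{\,2}/\Gamma$, and

$$T_j\ge-\tfrac12\Lambda_j-32\tau\big(1+|\Delta_j|^2\big).\tag{14}$$

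To *cut* halogen $j$ is to replace $T_j$ by this lower bound. Conversely, $\langle T_j\rangle=0$ in any trial state in which halogen $j$ is full.

Let $J$ be an interval of cells in the periodically continued chain. Its *core* consists of the metals lying between two cells of $J$ and the halogens lying between those metals. The Hamiltonian of the core depends only on the $\Delta_j$ with $j\in J$.

Suppose these stretches lie within $\eta$ of $\Delta_j(n^s)$. Adding or removing an electron on a metal then costs $p+R\pm\mu+O(\eta)\ge c$, with mean values at a junction. Since $U\ge0$, two electrons cost at least twice as much. So Lemma 1 applies with $n^0=n^s$.

Let $Y_J$ be the change in the ground-state energy of the core due to hopping. Define

$$\Phi_s(J)=\min\Big[\,Y_J+\sum_{j\in J}Q\big(\Delta_j-\Delta_j(n^s)\big)\Big],$$

the minimum being over the stretches just described. For a single cell, $\Phi_s=0$.

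**Lemma 2.** *For adjacent intervals,*

$$-C\tau\le\Phi_s(J_1\cup J_2)-\Phi_s(J_1)-\Phi_s(J_2)\le0 .\tag{15}$$

*There is a phase $s_0$ such that $\Phi_s(J)\ge\Phi_{s_0}(J)-C\tau$ for all $s$ and $J$. If $r=1$, either phase has this property for all $J\subset[1,L]$.*

*Proof.* The joint core consists of the two cores, one metal and at most two halogens. A product trial state gives the upper bound for $Y$, and cutting those halogens gives the lower bound. The elastic term is additive, so (15) follows.

If $J$ lies within one segment, a shift by one cell exchanges the two phases. Removing an end cell by (15) then gives $|\Phi_+(J)-\Phi_-(J)|\le C\tau$. Together with (15), this settles $r=1$.

In general, let $\ell=2(m_A+m_B)$. By (15), the sequence $\Phi_s([1,k\ell])$ is subadditive in $k$, and becomes superadditive when $C\tau$ is subtracted. By Fekete's lemma it lies within $C\tau$ of $k\varphi_s$ for some $\varphi_s$. Choose $s_0$ to minimize $\varphi_s$. Any $J$ consists of a block of whole periods and at most eight pieces, each within one segment. The claim follows from (15). ∎

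**Lemma 3.** *In each sector of (a)–(c), every minimizing lattice satisfies $|\Delta_j-\Delta_j(n)|\le\eta$ for all $j$, for some $n\in\mathcal S$ with $W(n)=W^*$.*

*Proof.* Put $\Phi=\Phi_{s_0}([1,L])$. We found above a configuration with $W=W^*$ that differs from $n^{s_0}$ on at most two metals. For the junction exciton we use here the freedom to choose $s_0$ when $r=1$.

Give the affected cells the stretches of this configuration. On the remaining intervals use the stretches and core ground states that attain $\Phi_{s_0}$. All sites outside the cores keep their occupations in the configuration. By (15),

$$\min E\le\Phi+W^*+C\tau .\tag{16}$$

For the lower bound, take any $\Delta$. Call a cell *$s$-good* if $|\Delta_j-\Delta_j(n^s)|\le\eta$, and *bad* if this holds for neither $s$. Divide $[1,L]$ into bad cells and maximal runs $J$ of cells that are good with the same $s$. Cut every halogen outside the cores of the runs.

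What remains is a sum of core Hamiltonians and isolated sites. By Lemma 1, there is an $n\in\mathcal S$ with

$$E(\Delta)\ge D(n,\Delta)+\sum_J\big[Y_J-\theta e_J(n)\big]-\sum_{j\text{ cut}}\big[\tfrac12\Lambda_j+C\tau(1+|\Delta_j|^2)\big].$$

Call a cell *regular* if it is $s$-good and $n$ agrees with $n^s$ on its three sites. Let $M$ count the irregular cells. Bad cells are irregular. Where two runs of opposite phase meet, one of the two adjacent cells is irregular. The numbers of runs and of cuts are therefore at most $C(M+1)$.

Put $Q_j=Q(\Delta_j-\Delta_j(n))$. Put $Q^0_j=Q(\Delta_j-\Delta_j(n^s))$ on $s$-good cells and $Q_j^0=0$ on bad cells. Lemma 2 gives

$$\sum_JY_J+\sum_jQ_j^0\ge\Phi-C\tau(M+1).$$

Now insert (10). Regular cells have $w_j=0$ and $Q_j=Q_j^0$, and every site contributing to $e_J(n)$ belongs to an irregular cell. Hence

$$E(\Delta)\ge\Phi-C\tau+\sum_{j\text{ irregular}}u_j ,$$

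$$u_j=w_j+Q_j-Q_j^0-(\tfrac12+\theta)\Lambda_j-C\sqrt\tau\,(1+|\Delta_j|^2).$$

If $h_j>0$, then $u_j\ge\Gamma/4-C$. If $h_j=0$, we use three facts.

- We have $Q_j^0\le Q_j/4$ for small $\eta$. Indeed, on a good irregular cell $\Delta_j(n)$ is a fixed distance away from $\Delta_j(n^s)$.
- We have $C\sqrt\tau|\Delta_j|^2\le Q_j/4+C\sqrt\tau$, since the $\Delta_j(n)$ are bounded.
- We have $w_j+Q_j/2\ge c\eta^2$. Indeed, an irregular cell is either imperfect in $n$, or has $|\Delta_j-\Delta_j(n)|>\eta$.

With $\eta$ now fixed, these give $u_j\ge(1-C\sqrt\tau)(w_j+Q_j/2)\ge0$.

At a minimizing lattice, comparison with (16) excludes halogen holes from $n$ and yields

$$W(n)+\tfrac12\sum_{j\text{ irregular}}Q_j\le W^*+C\sqrt\tau .$$

So $W(n)=W^*$, and the irregular cells lie within $\eta$ of $\Delta(n)$. The regular cells do so by definition. ∎

Lemma 3 locates the lattice. The next lemma locates the electrons. For a configuration $n^*$, let $\mathcal B$ be the box $|\Delta_j-\Delta_j(n^*)|\le\eta$ for all $j$, and put $\nu(n)=\sum_j|v_j-v_j^*|$.

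**Lemma 4.** *Let $n^*\in\mathcal S$ have full halogens and at most two singly occupied metals. Suppose that for all $n\in\mathcal S$ and $\Delta\in\mathcal B$,*

$$D(n,\Delta)-D(n^*,\Delta)\ge c\,\nu(n)+\tfrac34\sum_j\Lambda_j .\tag{17}$$

*Then, throughout $\mathcal B$, every ground state in $\mathcal S$ satisfies $\langle|N_I-N_I(n^*)|\rangle\le C\tau$ for every arc $I$. Moreover, resetting any one $\Delta_j$ to $\Delta_j(n^*)$ lowers $E$ by at least $Q(\Delta_j-\Delta_j(n^*))-C\tau$.*

*Proof.* By (17), moving an electron from a doubly occupied metal to an empty one costs at least $2c$. There is thus a zero of energy for which each such removal and each such addition costs at least $c$.

Cut a bounded, nonzero number of halogens, including those next to the singly occupied metals. Lemma 1 applies to all remaining arcs other than these metals. Let $E_0$ be $D(n^*,\Delta)$ plus the hopping energies $Y$ of the arcs. A product trial state gives $E\le E_0$.

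The cut operator conserves $N_\uparrow$ and $N_\downarrow$ on each piece. For any values of these numbers allowed in $\mathcal S$, Lemma 1 and (14) bound it below by

$$E_0-C\tau+D(n,\Delta)-D(n^*,\Delta)-\tfrac12\sum_j\Lambda_j-\theta e(n),$$

for some $n$ with those numbers. Since $e(n)\le C\nu(n)+2\sum_j\Lambda_j$, (17) makes this at least $E_0-C\tau+c\,(\nu(n)+\sum_jh_j)$.

Choose the cuts so that $I$ is a union of pieces. We obtain, on $\mathcal S$,

$$H\ge E_0-C\tau+c\,|N_I-N_I(n^*)| .$$

This proves the first claim, and also shows that $|E-E_0|\le C\tau$.

For the second claim, include halogens $j-1,j,j+1$ among the cuts. No $Y$ then depends on $\Delta_j$, and (10) gives the change in $E_0$. ∎

*Proof of (a)–(c).* Let $n^*$ be the configuration supplied by Lemma 3. By our classification, it has at most two singly occupied metals. At $\Delta=\Delta(n^*)$, the left side of (17) equals

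$$W(n)-W^*+\sum_jQ\big(\Delta_j(n^*)-\Delta_j(n)\big).$$

We have $W(n)-W^*\ge\sum_j\Lambda_j-C\sum_jh_j$. Each cell with a full halogen and a changed metal contributes at least $c$ to the sum of the $Q$'s. The left side of (17) is therefore at least

$$c\,\nu(n)+\sum_j\Lambda_j-C\sum_jh_j .\tag{18}$$

Moving $\Delta$ within $\mathcal B$ changes it by at most $C\eta\,(\nu+\sum_jh_j)$. So (17) holds for small $\eta$ and large $\Gamma_0$.

Lemma 4 now gives the second bound in (5). At a minimizer no resetting can lower $E$, which gives the first. The patterns are those classified after (11).

For the band edges in (a), apply Lemma 1 to the core of a segment, with the zero of energy at $\mu_X$. With one electron added or removed, the configurations that change a single metal have $e=p_X+R_X+O(\sqrt\tau)$. All others contain a halogen hole or have $e\ge3(p_X+R_X)-O(\sqrt\tau)$. The lowest group of intervals is thus isolated, and it contains the band edge. ∎

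*Proof of (d).* Let $n^*$ be the polaron pair, and let $\mathcal S$ contain all $N_0$-electron states. We first show that at $\Delta(n^*)$ every move of one electron between two metals costs at least $c$.

A move that is not between the two polarons leaves at least two metals singly occupied. Since $W$ does not depend on spin, the $S_z=1$ minimization shows that $W$ does not decrease. The elastic term in (10) then adds at least $c$.

Changing one $v_j$ by one unit adds $a+b$ to the elastic term in each adjacent cell. Recombination of the pair therefore costs

$$R_A+R_B-(p_A+p_B-\delta),$$

which is positive by (8). The opposite move has the same elastic term and ends with $W\ge0$, so it costs at least as much.

Because $U\ge0$, each metal's energy is convex in its occupation. Any rearrangement among metals thus costs at least the sum of the single moves into which it decomposes. An electron supplied by a halogen costs at least $-C$, apart from $\Lambda_j$. This proves (18), and hence (17).

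On the boundary of $\mathcal B$, some cell has $|\Delta_j-\Delta_j(n^*)|=\eta$. By Lemma 4, $E$ there exceeds its minimum over $\mathcal B$ by at least $c\eta^2-C\tau\ge c\eta^2/2$. That minimum is therefore interior and is enclosed by a uniform barrier. Lemma 4 gives (5) there, as before. ∎

In conclusion, charge separation in the strongly coupled two-band model is decided by bulk polaron and kink energies, through (6). Hybridization across the junction is not required, since the theorem allows the junction hopping to vanish. The relaxation energies alone can reverse the hole offset, as in (9).

The direction of separation follows the sign of $\delta$, whichever CDW is stronger. This agrees with the conclusion drawn in Ref. [1] from PtCl/PtI crystals, that CDW strength does not fix the direction. For equal metal levels, $\delta=(U_A-U_B)/2$, so the hole selects the species with the larger $U$.

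Polaron selectivity does not by itself make the exciton unstable. For a two-segment ring, the triplet stays bound to a junction in three quarters of the rectangle (6). A large offset can also turn one added carrier into an opposite polaron and two kinks. Under (8), the separated pair is the electronic ground state on its own lattice, so it can recombine only if the lattice moves.

These results concern a classical lattice at zero temperature, without intersite Coulomb terms, and they describe energy minima rather than dynamics. We have not optimized $\tau_0$. The parameters of Ref. [1] have large $t^2/\Gamma$ in PtBr and $K_{MM}=0$ in PtCl. Whether (6) holds there with renormalized formation energies remains open.

**Table 1.** An illustrative parameter set, in eV, with equal metal levels $\epsilon_M$. It gives $\delta=0.40$, $x=0.52$ and $y=0.28$, and satisfies (4) and (6)–(9). The vertical gaps were chosen near the PtCl and PtBr absorption edges quoted in Ref. [1]. The set is not otherwise a fit.

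| Species | $a$ | $b$ | $U$ | $\kappa$ | $R$ | $p$ | Gap $2(p+R)$ |
|---|---|---|---|---|---|---|---|
| $A$ | 0.200 | 0.100 | 0.80 | 0.40 | 0.60 | 0.60 | 2.40 |
| $B$ | 0.095 | 0.045 | 0 | 0.20 | 0.28 | 0.48 | 1.52 |

**References**

[1] L. A. Worl, S. C. Huckett, B. I. Swanson, A. Saxena, A. R. Bishop, and J. T. Gammel, arXiv:cond-mat/9209028 (1992).

[2] D. Baeriswyl and A. R. Bishop, J. Phys. C **21**, 339 (1988).

[3] J. T. Gammel, A. Saxena, I. Batistić, A. R. Bishop, and S. R. Phillpot, Phys. Rev. B **45**, 6408 (1992).

[4] Y. Anusooya, S. K. Pati, and S. Ramasesha, arXiv:cond-mat/9607194.

[5] S. Aubry, G. Abramovici, and J.-L. Raimbault, J. Stat. Phys. **67**, 675 (1992); C. Baesens and R. S. MacKay, Nonlinearity **7**, 59 (1994).

[6] T. Miyao, arXiv:2303.05667.

[7] C. Freysoldt *et al.*, Rev. Mod. Phys. **86**, 253 (2014).

[8] J. R. Kirkwood and L. E. Thomas, Commun. Math. Phys. **88**, 569 (1983); N. Datta and T. Kennedy, arXiv:cond-mat/0104199; D. A. Yarotsky, J. Math. Phys. **45**, 2134 (2004). Relatively bounded perturbations are treated by D. A. Yarotsky, arXiv:math-ph/0412040. A closely related commuting-operator ansatz is used by S. Bravyi, D. DiVincenzo, and D. Loss, arXiv:0707.1894.
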